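\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ct}{ct}

\title[Unfolding quantum affine algebras]{Unfolding quantum affine algebras by equivariant $\phi$-coordinated quasi modules}
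\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 17B37; Secondary 13F60}
\keywords{vertex algebras, quantum affine algebras, $\phi$-coordinated quasi modules, quiver mutation}

\begin{document}

\begin{abstract}
In this paper, we attach an explicit vertex algebra to each untwisted quantum affine algebra, with numerical parameter and level, in such a way that restricted weight modules become equivariant $\phi$-coordinated quasi modules. The main result is that at generic level, and at the nonzero multiples of the critical level, this vertex algebra depends only on the simply-laced unfolding of the Dynkin diagram. The types $B_n$, $C_n$, $F_4$, $G_2$ give the same vertex algebras as $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$, and only the group actions differ. The isomorphisms are composed of quiver mutations.
\end{abstract}

\maketitle

\section{Introduction}

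Restricted modules for an untwisted affine Lie algebra are modules for an affine vertex algebra. The twisted affine Lie algebras require no further vertex algebras, as they arise from twisted modules for the simply-laced ones. The problem of finding a parallel theory for quantum affine algebras goes back to Frenkel and Jing \cite{FJ}. Quantum vertex operator algebras were introduced by Etingof and Kazhdan \cite{EK}. The appropriate modules, the equivariant $\phi$-coordinated quasi modules, were introduced by Li \cite{Li1,Li2} and studied systematically by Jing, Kong, Li and Tan \cite{JKLT}, with the aim of making the association with quantum affine algebras explicit. Explicit associations over $\C[[\hbar]]$ have since been obtained by Ko\v{z}i\'c \cite{Ko} and Kong \cite{K1,K3}, and roots of unity were treated in \cite{K2}. In these works, as in the classical theory, each untwisted type has an algebra of its own.

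Finite-dimensional representation theory suggests a different picture. To a simple Lie algebra $\g$ one attaches a simply-laced diagram $\Delta$, its \emph{unfolding}. This is the diagram of $\g$ if $\g$ is simply-laced, and otherwise it is given by
\begin{equation}\label{unfold}
B_n\mapsto A_{2n-1},\qquad C_n\mapsto D_{n+1},\qquad F_4\mapsto E_6,\qquad G_2\mapsto D_4 .
\end{equation}
It was discovered that $\Delta$ governs the blocks and the (quantum) Grothendieck ring of the category of finite-dimensional $U_q(\widehat\g)$-modules (see \cite{KKO,KKOP,FO,FHOO}).

In this paper, we prove that unfolding holds for the vertex algebras themselves. At generic level, the non-simply-laced quantum affine algebras come from the vertex algebras of the simply-laced ones by a change of the group of automorphisms. Nothing of this kind is true for affine Lie algebras. There the vertex algebra of type $A_{2n-1}$ produces $A_{2n-1}^{(1)}$ and $A_{2n-1}^{(2)}$, but not $B_n^{(1)}$.

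We now describe the results in more detail. Let $q,c\in\C^\times$, neither being a root of unity, where $c$ is the value of the central element of $U_q(\widehat\g)$. We define a vertex algebra $V(\g,q,c)$ by generators and relations, together with an action of the group $G=\la q^2,c^2\ra\subset\C^\times$. It is a vertex algebra in the ordinary sense. Its generators $e_x$ are indexed by the vertices of a quiver and represent the Drinfeld currents, dressed with free bosons. They commute with each other, and their product along any oriented cycle is zero. The other generators are invertible fields of lattice type. With $\phi(z,t)=ze^t$, we determine the whole category of $G$-equivariant $\phi$-coordinated quasi $V(\g,q,c)$-modules in terms of the Drinfeld relations (Theorem \ref{thm:modules}). In particular, the restricted $U_q(\widehat\g)$-modules of level $c$ with weights in any given coset of the root lattice form a full subcategory, closed under submodules and quotients.

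Our main result (Theorem \ref{thm:main}) states that if $q$ and $c$ are multiplicatively independent, then
\[
V(\g,q,c)\ \cong\ V_\Delta ,
\]
where $V_\Delta$ is a vertex algebra depending on $\Delta$ alone. The isomorphisms \eqref{unfold} also hold at the levels $mh^\vee$ with $m$ a nonzero integer, which include the critical level. We make no such claim for the remaining levels, and twisted types are not treated here. The proof rests on a general theorem on the invariance of our vertex algebras under quiver mutation (Theorem \ref{thm:mutation}).

Several of the ideas used here are due to others. The quiver is that of Hernandez and Leclerc \cite{HL}. Its description by reduced words for $\Delta$, and the resulting mutations between the two sides of \eqref{unfold}, come from \cite{OS,FO,FHOO}; we include short proofs of what is needed. The removal of a Heisenberg algebra is the $Z$-algebra method of Lepowsky and Wilson \cite{LW}, and Drinfeld currents were made commutative by a dressing in \cite{DF}. Serre relations were expressed as vanishing conditions in \cite{E,DJ}. Our mutation formulas are modeled on the reflections of currents of Ding and Khoroshkin \cite{DK}. Related transformations have been studied for certain quiver Yangians \cite{Ba,JNZ} and for free field realizations of deformed $W$-algebras \cite{BBF}.

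The plan of the paper is the following. In Section 2, we define the vertex algebra of a quiver and prove its invariance under mutation. In Section 3, we describe its equivariant $\phi$-coordinated quasi modules by $Z$-operators. In Section 4, we apply these results to quantum affine algebras.

\section{Vertex algebras associated to quivers}

In this section, we introduce the vertex algebras $V(\Gamma,\theta)$ and develop a calculus of monomials in them. The main result is Theorem \ref{thm:mutation}.

\subsection{The vertex algebra $V(\Gamma,\theta)$}

All quivers are countable and locally finite, without loops, $2$-cycles or multiple arrows. A \emph{cycle} is an oriented cycle with distinct vertices. It is \emph{minimal} if no proper subset of its vertices supports a cycle. A minimal cycle has no chords.

\begin{de}
A \emph{glide quiver} is a pair $(\Gamma,\theta)$. Here $\Gamma$ is the disjoint union of two quivers with vertex sets $X^+$ and $X^-$, and $\theta$ is an automorphism of $\Gamma$ which exchanges $X^+$ and $X^-$ and has no finite orbit on $X=X^+\sqcup X^-$.
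\end{de}

Let $A(x,y)\in\{0,1\}$ be the number of arrows $x\to y$. Set
\begin{equation}
\hat A(x,y)=A(x,y)+\delta_{\theta x,y},\qquad P(x,y)=\hat A(y,x)+\hat A(\theta x,y).
\end{equation}
Note that $P(x,\theta y)=P(y,x)$ and $P(x,x)=0$. Let $L$ be the free abelian group with basis $e_x,k_x,d_x$ $(x\in X)$, with the symmetric bilinear form given by
\begin{gather*}
\la e_x,e_y\ra=\la d_x,d_y\ra=0,\qquad \la k_x,e_y\ra=P(x,y),\qquad \la d_x,e_y\ra=\delta_{x,y},\\
\la k_x,k_y\ra=P(x,y)+P(y,x),\qquad \la d_x,k_y\ra=\delta_{x,y}+\delta_{x,\theta y}.
\end{gather*}
Let $\Lambda$ be the span of all $k_x$ and $d_x$, and set $\rho_x=k_x-e_x-e_{\theta x}$. Then
\begin{equation}\label{rho}
\la\rho_x,\Lambda\ra=0,\qquad \la\rho_x,e_y\ra=P(x,y)\ge0,\qquad \la\rho_x,e_x+e_{\theta x}\ra=0 .
\end{equation}
Set $S=\{e_x,\pm k_x,\pm d_x\mid x\in X\}$. We have $\la\al,\al\ra=0$ for $\al\in S$.

\begin{de}
Let $V=V(\Gamma,\theta)$ be the vertex algebra with generators $v_\al$ $(\al\in S)$ and relations
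\begin{itemize}
\item[(V1)] $Y(v_\al,z)v_\be\in z^{\la\al,\be\ra}V[[z]]$ for $\al,\be\in S$;
\item[(V2)] $(v_u)_{-1}v_{-u}=\vac$ for $u=k_x,d_x$;
\item[(V3)] $(v_{e_x})_{-1}v_{e_{\theta x}}=v_{k_x}$;
\item[(V4)] $(v_{e_{x_1}})_{-1}\cdots(v_{e_{x_n}})_{-1}\vac=0$ for every cycle $x_1\to\cdots\to x_n\to x_1$.
\end{itemize}
\end{de}

Since (V1) bounds the order of locality of each pair of generators, $V$ exists as a quotient of a free vertex algebra (see \cite{R}). Set $L_+=\Lambda+\sum_x\N e_x$. The \emph{support} of $\al\in L_+$ is the set of those $x$ for which $e_x$ occurs in $\al$.

\begin{lem}\label{lem:mono}
There are vectors $[\al]\in V$ for $\al\in L_+$, each defined up to sign, with $[0]=\pm\vac$ and $[\al]=\pm v_\al$ for $\al\in S$, such that the following hold.

(a) For $\al_1,\dots,\al_n\in L_+$, the series
\[
N(\al_1,\dots,\al_n)=\prod_{i<j}(z_i-z_j)^{-\la\al_i,\al_j\ra}\,Y([\al_1],z_1)\cdots Y([\al_n],z_n)\vac
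\]
lies in $V[[z_1,\dots,z_n]]$ and has constant term $\pm[\al_1+\cdots+\al_n]$. It changes at most by a sign when the pairs $(\al_i,z_i)$ are permuted, and it becomes $\pm N(\al_1+\al_2,\al_3,\dots,\al_n)$ at $z_1=z_2$. In particular,
\begin{equation}\label{lead}
Y([\al],z)[\be]\in z^{\la\al,\be\ra}\big(\pm[\al+\be]+zV[[z]]\big).
\end{equation}

(b) Suppose that the support of $\al$ contains $x$ and $\theta x$. Then $[\al]=0$ if $\la\rho_x,\al\ra>0$, and $[\al]=\pm[\al+\rho_x]$ if $\la\rho_x,\al\ra=0$. The latter case occurs whenever $\al+\rho_x\in\Lambda$.

(c) If $\al_1+\al_2+\rho_x\in\Lambda$, then
\[
N(\al_1,\dots,\al_n)|_{z_1=z_2}=\pm\prod_{i\ge3}(z_2-z_i)^{\la\rho_x,\al_i\ra}\,N(\al_1+\al_2+\rho_x,\al_3,\dots,\al_n).
\]

(d) If the support of $\al$ contains a cycle, then $[\al]=0$.
\end{lem}

\begin{proof}
If $Y(u,z)v\in z^sV[[z]]$ with $s\in\Z$, the Jacobi identity gives
\[
(z_1-z_2)^{-s}Y(u,z_1)Y(v,z_2)=(-z_2+z_1)^{-s}Y(v,z_2)Y(u,z_1),
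\]
and the value of this series at $z_1=z_2$ is $Y(u_{-s-1}v,z_2)$. Thus, when all $\al_i$ lie in $S$, the series $N$ is symmetric up to sign. Moving any variable to the last position, we see that it occurs with nonnegative powers only. Define $[\al]$ to be the constant term of $N$ for a decomposition of $\al$ as a sum of elements of $S$. Two decompositions differ by permutations and by pairs $u,-u$, so by (V2) only the sign depends on the choice. For general $\al_i$, the series $N$ is obtained from one formed with generators by equating groups of adjacent variables. This proves (a).

For (b), write $\al=e_x+e_{\theta x}+\be$. By (V3) we have $[e_x+e_{\theta x}]=\pm[k_x]$. Now compare \eqref{lead} for the pairs $(e_x+e_{\theta x},\be)$ and $(k_x,\be)$; the two exponents differ by $\la\rho_x,\be\ra=\la\rho_x,\al\ra$. Part (c) follows from (a), (b) and the definition of $N$. Part (d) follows from (V4) and \eqref{lead}.
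\end{proof}

\subsection{Invariance under mutation}

The \emph{star} of a vertex consists of the vertex and its neighbors.

\begin{de}\label{de:mutable}
A vertex $o$ of a quiver is \emph{mutable} if for every path $a\to o\to b$ the following hold:
\begin{itemize}
\item[(i)] there is no arrow $a\to b$;
\item[(ii)] if there is no arrow $b\to a$, then every minimal cycle through $a$ and $b$ passes through $o$.
\end{itemize}
\end{de}

Let $O\subset X$ be a $\theta$-stable set of mutable vertices with pairwise disjoint stars. The \emph{mutation} $\Gamma'$ of $\Gamma$ at $O$ is obtained as follows. For each path $a\to o\to b$ with $o\in O$, delete the arrow $b\to a$ if there is one, and otherwise add an arrow $a\to b$. Then reverse all arrows incident to $O$. The pair $(\Gamma',\theta)$ is again a glide quiver.

\begin{thm}\label{thm:mutation}
Assume that the vertices of $O$ are also mutable in $\Gamma'$. Then
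\[
V(\Gamma',\theta)\cong V(\Gamma,\theta).
\]
If a group acts freely on $X$ by automorphisms of $\Gamma$ which commute with $\theta$ and preserve $O$, then the isomorphism can be chosen to be equivariant.
\end{thm}

\begin{proof}
In this proof $o$ denotes an element of $O$, while $a,a'$ denote predecessors and $b$ a successor of this same $o$ in $\Gamma$. We write $\hat A'$ and $P'$ for the functions attached to $\Gamma'$. Subscripts are extended linearly to $\Z X$, and $\hat A$, $P$ bilinearly.

\emph{Step 1: new generators.} Define $\mu,\ell:X\to\Z X$ by
\[
\mu(a)=\ell(a)=a+o,\qquad \mu(o)=-o,\qquad \ell(o)=\theta^{-1}o,
\]
and $\mu(x)=\ell(x)=x$ for all other $x$. Set $\eta_x=e_{\ell(x)}$ and $d'_x=d_x$ for $x\notin O$, and
\[
\eta_o=e_{\theta^{-1}o}-k_{\theta^{-1}o}=-e_o-\rho_{\theta^{-1}o},\qquad d'_o=-d_o+\sum_{a\to o}d_a .
\]
Then $\la d'_x,\eta_y\ra=\delta_{x,y}$ and $k_{\mu(x)}-\eta_x-\eta_{\theta x}=\rho_{\ell(x)}$. Let $\tau(x,y)=1$ if $(x,y)$ is of one of the forms
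\[
(a,\theta a'),\qquad (a,\theta^2o),\qquad (a,b)\ \text{ with }b\to a\text{ in }\Gamma,
\]
and let $\tau(x,y)=0$ otherwise. Set $t(x,y)=\tau(x,y)+\tau(y,x)\in\{0,1\}$. Let $(\cdot|\cdot)$ be the bilinear form on the span of the $e_x$ and $k_x$ with $(e_x|\cdot)=0$ and $(k_x|e_y)=(k_x|k_y)=P(x,y)$, so that $\la\al,\be\ra=(\al|\be)+(\be|\al)$. Set
\[
\gamma_x=-\sum_y\big((\eta_x|\eta_y)+\tau(x,y)\big)d'_y,\qquad e'_x=\eta_x+\gamma_x,\qquad k'_x=k_{\mu(x)}+\gamma_x+\gamma_{\theta x}.
\]
Then $e'_x\in e_{\ell(x)}+\Lambda$ and $k'_x,d'_x\in\Lambda$, and we have
\begin{equation}\label{newpair}
\la e'_x,e'_y\ra=-t(x,y),\qquad \la d'_x,e'_y\ra=\delta_{x,y},\qquad k'_x-e'_x-e'_{\theta x}=\rho_{\ell(x)} .
\end{equation}

Consider $\varepsilon(x,y)=\hat A(\ell(x),\ell(y))-\hat A'(x,y)-t(x,y)$. As the stars are disjoint, direct evaluation shows that
\begin{align*}
\varepsilon&=1\ \text{ at the pairs }(a,a'),\ (a,\theta o),\ (\theta o,b),\\
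\varepsilon&=-1\ \text{ at the pairs }(\theta a',a),\ (\theta^2o,a),\ (b,o),
\end{align*}
and $\varepsilon=0$ elsewhere. The bijection $(y,x)\mapsto(\theta x,y)$ exchanges the two lists. Hence $\varepsilon(y,x)+\varepsilon(\theta x,y)=0$, and \eqref{newpair} gives
\[
\la k'_x,e'_y\ra=P(\ell(x),\ell(y))-t(x,y)-t(\theta x,y)=P'(x,y).
\]
By \eqref{rho} and \eqref{newpair}, $\la\lambda,k'_y\ra=\la\lambda,e'_y+e'_{\theta y}\ra$ for $\lambda\in\Lambda$. Thus all pairings among the $e'_x,k'_x,d'_x$ are those prescribed by $\Gamma'$, except that $\la e'_x,e'_y\ra=-t(x,y)$.

We claim that there is a homomorphism $\Phi:V(\Gamma',\theta)\to V(\Gamma,\theta)$ with
\[
v_{e_x}\mapsto[e'_x],\qquad v_{\pm k_x}\mapsto[\pm k'_x],\qquad v_{\pm d_x}\mapsto[\pm d'_x].
\]
The signs of $[e'_x]$ and $[d'_x]$ are chosen arbitrarily, and the others are then fixed by (V2) and (V3). If a group acts as in the statement, we make these choices equivariantly.

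\emph{Step 2: relations (V1) and (V2).} By \eqref{lead}, we only need $[e'_x+e'_y]=0$ when $\tau(x,y)=1$. For the pair $(a,b)$, the support is the cycle $a\to o\to b\to a$. For the pairs $(a,\theta a')$ and $(a,\theta^2o)$, the support contains $o$, $\theta o$ and $a$. As $P(o,a)=1$, Lemma \ref{lem:mono}(b) applies.

\emph{Step 3: relation (V3).} If $x$ is not a predecessor of an element of $O$, then $t(x,\theta x)=0$ and $\ell(x)$ is a single vertex. Hence $[e'_x]_{-1}[e'_{\theta x}]=\pm[e'_x+e'_{\theta x}]=\pm[k'_x]$ by \eqref{newpair} and Lemma \ref{lem:mono}(b). For $x=a$ we have $t(a,\theta a)=1$, so that
\[
Y([e'_a],z)[e'_{\theta a}]=\pm z^{-1}F(z,z,0,0),\qquad F=N(e_a+\gamma_a,\ e_o,\ e_{\theta a}+\gamma_{\theta a},\ e_{\theta o}).
\]
Apply Lemma \ref{lem:mono}(c) to the second and fourth arguments. As $P(o,a)=1$ and $P(o,\theta a)=0$, we get
\[
F(z,0,0,0)=\pm z[k'_a-\rho_a]+O(z^2)=\pm z[k'_a]+O(z^2).
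\]
Apply it next to the first and third arguments. As $P(a,\theta o)=1$, the series $F|_{z_1=z_3}$ is divisible by $z_3-z_4$, so that $F(0,z,0,0)=0$. Therefore $F(z,z,0,0)=\pm z[k'_a]+O(z^2)$, as required.

\emph{Step 4: relation (V4).} By Step 2, the vectors $[e'_x]$ generate a commutative vertex subalgebra, in which $u_{-1}v$ is an associative and commutative product. It thus suffices to treat a minimal cycle $C$ of $\Gamma'$. It lies in one half of $X$, say $X^+$.

Set $f_o=e'_o+\rho_{\theta^{-1}o}$. For $o,x\in X^+$ we have $P(\theta^{-1}o,x)=A(o,x)+\delta_{x,\theta^{-2}o}$. We also have $\la\rho_x,\rho_y\ra=-P(x,y)-P(y,x)$. It follows that
\begin{equation}\label{fo}
\la f_o,e'_y\ra=A(o,y),\qquad \la f_o,f_{o'}\ra=0\qquad(o,o'\in O\cap X^+,\ y\in X^+\setminus O).
\end{equation}
If $o\in C$, then $C$ contains a path $b\to o\to a$, and no other neighbor of $o$. By Lemma \ref{lem:mono}(b),
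\begin{equation}\label{fuse}
[e'_o]_{-1}[e'_a]=\pm[e'_o+e'_a]=\pm[f_o+e'_a],\qquad f_o+e'_a=e_a+\gamma_o+\gamma_a .
\end{equation}
Put $\be_a=f_o+e'_a$ for these vertices $a$, and $\be_y=e'_y$ for the other $y\in C\setminus O$. We must show that the product of the $[\be_y]$ over $y\in C\setminus O$ is zero.

By \eqref{newpair} and \eqref{fo}, $\la\be_y,\be_{y'}\ra=0$ for $y\neq y'$, unless $\{y,y'\}=\{a,b\}$ for a path $a\to o\to b$ in $\Gamma$. For such a pair with $o\in C$, the pairing is $1-A(b,a)\ge0$. For such a pair with $o\notin C$, it is $-A(b,a)$. This is zero, because otherwise $a$ and $b$ would be nonadjacent in $\Gamma'$, and condition (ii) for $\Gamma'$ would force $o\in C$.

If some pairing is positive, the product vanishes by \eqref{lead}. Otherwise it equals $\pm[\sum_y\be_y]$. In this case every path $b\to o\to a$ of $C$ can be replaced by an arrow $b\to a$ of $\Gamma$. For every new arrow $a\to b$ of $C$ we have $o\notin C$, so $o$ lies in the support of $\be_a$, and we replace this arrow by $a\to o\to b$. The result is a closed path of $\Gamma$ in the support of $\sum_y\be_y$. Lemma \ref{lem:mono}(d) now proves (V4), and hence the claim.

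\emph{Step 5: $\Phi$ is bijective.} We have $V(\Gamma^{\rm op},\theta^{-1})=V(\Gamma,\theta)$, where $k_x$ on the left is $k_{\theta^{-1}x}$ on the right. The mutation of $(\Gamma')^{\rm op}$ at $O$ is $\Gamma^{\rm op}$. Thus Steps 1--4 also give a homomorphism $\Psi:V(\Gamma,\theta)\to V(\Gamma',\theta)$. Let $D$ be the span of the $d_x$. The linear map underlying $\Psi$ sends $d_x$ to $d'_x$. Modulo $D$ it sends $e_a$ to $e_a+e_o$ and $e_o$ to $e_{\theta o}-k_o$, and it fixes the other $e_x$.

If $t$ vanishes on the support of $\al$, then $\Phi$ sends $[\al]$ to the monomial attached to the image of $\al$, since the exponents in the series $N$ agree. Using this and \eqref{fuse}, we find that $\Theta=\Phi\Psi$ satisfies
\[
\Theta(v_{d_x})=\pm v_{d_x},\qquad \Theta(v_{e_x})=\pm[e_x+\sigma_x]\quad\text{with }\sigma_x\in D .
\]
Both underlying linear maps preserve $\Lambda$, the span of the $\rho_x$, and the pairing $\Lambda\times L\to\Z$. The span of the $\rho_x$ meets $\Lambda$ trivially. Hence their composite sends $k_x$ to $k_x+\sigma_x+\sigma_{\theta x}$, and
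\[
\la k_x+\sigma_x+\sigma_{\theta x},\,e_y+\sigma_y\ra=\la k_x,e_y\ra .
\]
With $\sigma(x,y)=\la\sigma_x,e_y\ra+\la\sigma_y,e_x\ra$, this reads $\sigma(x,y)+\sigma(\theta x,y)=0$. By local finiteness $\sigma(\cdot,y)$ has finite support, and the orbits of $\theta$ are infinite, so $\sigma=0$. Therefore the two maps
\[
e_x\mapsto e_x\pm\sigma_x,\qquad \rho_x\mapsto\rho_x,\qquad d_x\mapsto d_x
\]
are mutually inverse isometries of $L$. The first one underlies $\Theta$. By Lemma \ref{lem:mono}, the second one underlies an endomorphism $\Theta'$ of $V(\Gamma,\theta)$. Both $\Theta\Theta'$ and $\Theta'\Theta$ multiply each generator by a sign, so $\Phi\Psi$ is bijective. By symmetry so is $\Psi\Phi$, and hence so is $\Phi$.
\end{proof}

\section{Equivariant $\phi$-coordinated quasi modules for $V(\Gamma,\theta)$}

In this section, we describe the equivariant $\phi$-coordinated quasi modules for $V=V(\Gamma,\theta)$; the main result is Theorem \ref{thm:Z}. Throughout, $G$ is a subgroup of $\C^\times$ acting freely on $X$, with finitely many orbits, by automorphisms of $\Gamma$ which preserve $X^\pm$ and commute with $\theta$. We assume that $\theta^2$ acts as an element $g_0\in G$ of infinite order. Then $G$ acts on $V$ by permuting the generators. We fix a set $J$ of representatives for $X/G$.

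\subsection{Modules in terms of generating fields}

For a vector space $W$, set $\E(W)=\Hom(W,W((z)))$. We call the elements of $\Hom(W,W((z_1,\dots,z_n)))$ \emph{regular}. We write $\iota_{z,w}$ for the expansion of a rational function in ascending powers of $w/z$. The following is \cite[Definition 3.4]{JKLT} for $\phi(z,t)=ze^t$ and $\chi_\phi(g)=g^{-1}$.

\begin{de}
A \emph{$G$-equivariant $\phi$-coordinated quasi $V$-module} is a space $W$ with a linear map $Y_W(\cdot,z):V\to\E(W)$ such that $Y_W(\vac,z)=1$ and $Y_W(gv,z)=Y_W(v,gz)$, and such that the following holds. For $u,v\in V$ there is a nonzero polynomial $p$, with all roots in $G$, for which $p(z/w)Y_W(u,z)Y_W(v,w)$ is regular and
\begin{equation}\label{assoc}
\big(p(z/w)Y_W(u,z)Y_W(v,w)\big)\big|_{z=we^t}=p(e^t)Y_W(Y(u,t)v,w).
\end{equation}
\end{de}

Relation \eqref{assoc} then holds for every $p$ which makes the product regular. For a $G$-invariant integer-valued function $s$ of two variables, with $s(gx,y)=0$ for almost all $g$, put
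\begin{equation}
f^s_{xy}(z,w)=\prod_{g\in G}(1-gw/z)^{s(gx,y)} .
\end{equation}
When $s$ is the form $\la\cdot,\cdot\ra$ on $S$, we write $f_{\al\be}$. For $u\in S\cap\Lambda$ we write $\bar u=-u$.

\begin{prop}\label{prop:fields}
The assignment $\al(z)=Y_W(v_\al,z)$ is a bijection from the $G$-equivariant $\phi$-coordinated quasi $V$-module structures on $W$ to the families $\al(z)\in\E(W)$, $\al\in S$, which satisfy $(g\al)(z)=\al(gz)$ and
\begin{itemize}
\item[(M1)] $\iota_{z,w}\big(f_{\al\be}(z,w)^{-1}\big)\al(z)\be(w)=\iota_{w,z}\big(f_{\al\be}(z,w)^{-1}\big)\be(w)\al(z)$;
\item[(M2)] $R_u(z,z)=1$ for $u\in S\cap\Lambda$, where $R_u(z,w)=f_{u\bar u}(1,1)f_{u\bar u}(z,w)^{-1}u(z)\bar u(w)$;
\item[(M3)] $e_x(z)e_{\theta x}(z)=k_x(z)$;
\item[(M4)] $e_{x_1}(z)\cdots e_{x_n}(z)=0$ for every cycle.
\end{itemize}
\end{prop}

\begin{proof}
Note that (M1) forces both of its sides to be regular, and that it makes the fields $e_x(z)$ commute. So (M2)--(M4) are meaningful.

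Let $W$ be a module. Choose $p$ with roots in $G$ such that $F=p(z/w)\al(z)\be(w)$ and $F'=p(z/w)\be(w)\al(z)$ are regular and $p(z/w)f_{\al\be}(z,w)$ is a Laurent polynomial. Taking $v=\vac$ in \eqref{assoc} gives $Y_W(e^{t\mathcal D}u,w)=Y_W(u,we^t)$, where $\mathcal D$ is the translation operator. Then \eqref{assoc} and skew symmetry give $F(we^t,w)=F'(we^t,w)$, so $F=F'$. For $g\in G$, \eqref{assoc} also gives
\[
F(gwe^t,w)=p(ge^t)Y_W(Y(v_{g\al},t)v_\be,w).
\]
By (V1), $F$ is therefore divisible by $p(z/w)f_{\al\be}(z,w)$ among regular series. The quotient equals both sides of (M1). Denoting it by $F_{\al\be}$, we obtain
\begin{equation}\label{ope}
Y_W(Y(v_\al,t)v_\be,w)=f_{\al\be}(e^t,1)F_{\al\be}(we^t,w).
\end{equation}
This gives (M2) and (M3). Relation (M4) follows by repeated use of \eqref{assoc} with $p=1$. By \eqref{assoc}, the fields $\al(z)$ determine $Y_W$.

Conversely, let $U$ be a family as stated. By (M1), any two of its members commute after multiplication by a polynomial in $z/w$ with roots in $G$. Hence $U$ is $G$-stable and $G$-quasi compatible in the sense of \cite{JKLT}. By \cite[Theorem 3.11]{JKLT}, $U$ generates a nonlocal vertex algebra $\la U\ra_\phi\subset\E(W)$ on which $G$ acts, and $W$ is an equivariant $\phi$-coordinated quasi module for it. By the proof of \cite[Theorem 2.23]{JKLT} the generators are mutually local, so $\la U\ra_\phi$ is a vertex algebra. The product of two generators is the right side of \eqref{ope}. Thus (V1)--(V4) hold in $\la U\ra_\phi$, and we get an equivariant homomorphism $V\to\la U\ra_\phi$.
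\end{proof}

\subsection{$Z$-operators}

We first recall the method of \cite{LW}. Let $\h=\C1\oplus\bigoplus_{n\ne0}\h_n$ be a graded Heisenberg algebra with $\dim\h_n<\infty$. A module is \emph{of Fock type} if $1$ acts as the identity and each vector is killed by all monomials in $\bigoplus_{n>0}\h_n$ of sufficiently large degree. Assume that the brackets $\h_n\times\h_{-n}\to\C$ are nondegenerate. By the Stone--von Neumann theorem (cf. \cite[Section 1.7]{FLM}), a module of Fock type equals $\mathcal F\otimes\Omega$, where $\mathcal F$ is the Fock space and $\Omega$ is the vacuum space.

For a linear functional $\lambda$ on $\bigoplus_n\h_n$, there is a unique \emph{vertex operator}
\[
E(z)=\exp\Big(\sum_{n<0}b_nz^{-n}\Big)\exp\Big(\sum_{n>0}b_nz^{-n}\Big),\qquad b_n\in\h_n,
\]
with $[h,E(z)]=\lambda(h)z^nE(z)$ for $h\in\h_n$. Every field on $\mathcal F\otimes\Omega$ with the same commutators equals $E(z)\otimes Z(z)$ with $Z(z)\in\E(\Omega)$. We define the contraction $\ct(E,E')\in1+(w/z)\C[[w/z]]$ by $E(z)E'(w)=\ct(E,E')\,\no{E(z)E'(w)}$.

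A \emph{monomial field} is a series $Cz^\nu$, where $C$ is an invertible operator and $\nu$ is a diagonalizable operator with integer eigenvalues. The next lemma is an analogue of a step in the proof of regularity for lattice vertex algebras (cf. \cite{DLM}). Put $\la u,\be\ra_n=\sum_{g\in G}\la gu,\be\ra g^n$.

\begin{lem}\label{lem:heis}
Let $W$ be as in Proposition \ref{prop:fields}. For $u\in S\cap\Lambda$, set
\[
h_u(z)=\sum_{n\in\Z}h_u(n)z^{-n}=z\partial_zR_u(z,w)|_{w=z}.
\]
Then $h_{gu}(z)=h_u(gz)$, the sum $h_u(z)+h_{\bar u}(z)$ is a constant, and
\begin{equation}\label{heis}
[h_u(n),\be(w)]=\la u,\be\ra_nw^n\be(w),\qquad [h_u(n),h_{u'}(m)]=n\la u,u'\ra_n\delta_{n+m,0}.
\end{equation}
The operators $h_u(n)$ with $n\neq0$ make $W$ a module of Fock type. Moreover,
\[
u(z)=E_u^-(z)Z_u(z)E_u^+(z),\qquad E_u^\pm(z)=\exp\Big(-\sum_{\pm n>0}\frac{h_u(n)}{n}z^{-n}\Big),
\]
where $Z_u(z)$ is a monomial field commuting with these operators.
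\end{lem}

\begin{proof}
The first two assertions hold because $R_{gu}(z,w)=R_u(gz,gw)$ and $R_{\bar u}(w,z)$ is a power of $z/w$ times $R_u(z,w)$. Write $R=R_u$ and $h=h_u$. By (M1), there is a regular series $F(z,z',w)$ such that $R(z,z')\be(w)$ and $\be(w)R(z,z')$ are the two expansions of
\[
f_{u\be}(z,w)f_{u\be}(z',w)^{-1}F(z,z',w).
\]
By (M2), $F(z,z,w)=\be(w)$. Apply $z\partial_z$ and put $z'=z$. We see that $h(z)\be(w)$ and $\be(w)h(z)$ are the two expansions of
\begin{equation}\label{hbeta}
\sum_g\la gu,\be\ra\frac{gw}{z-gw}\,\be(w)+z\partial_zF|_{z'=z}.
\end{equation}
This gives the first relation in \eqref{heis}. It implies $[h(n),R_{u'}(z,w)]=\la u,u'\ra_n(z^n-w^n)R_{u'}(z,w)$, and hence the second relation.

Take $\be=u$. Then $F(z,z',w)$ is a monomial of degree zero times $F(w,z',z)$, so $F(z,w,w)=(z/w)^mu(z)$ for some $m\in\Z$. Denote by $h_{\le0}$, $h_{>0}$, $h_{\ge0}$ the corresponding partial sums of $h(z)$. By \eqref{hbeta}, $z\partial_zF|_{z'=z}=h_{\le0}(z)u(w)+u(w)h_{>0}(z)$. Putting $w=z$, we get
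\begin{equation}\label{ode}
(z\partial_z+m)u(z)=h_{\le0}(z)u(z)+u(z)h_{>0}(z).
\end{equation}
By \eqref{heis}, the same equation holds with $R(z,w)$ in place of $u(z)$, and $h(0)$ commutes with $R$. Hence the regular series $R'=E_u^-(z)^{-1}E_u^-(w)R(z,w)$ satisfies $z\partial_zR'=R'(h_{\ge0}(z)-m)$ and $R'(z,z)=1$. Solving this equation, we find
\[
R'(ze^t,z)=e^{t(h(0)-m)}\exp\Big(\sum_{n>0}\frac{1-e^{-nt}}{n}h(n)z^{-n}\Big).
\]
Apply this to a vector $v$. By regularity, each coefficient of a power of $z$ on the left is a Laurent polynomial in $e^t$, and only finitely many negative powers of $z$ occur. The coefficient of $z^0$ shows that $v$ is a sum of eigenvectors of $h(0)$ with integer eigenvalues.

Next, $h(n)v=0$ for large $n$. So the quotient of $\C[h(1),h(2),\dots]$ by the annihilator of $v$ is finitely generated. Under any character of this quotient, the last exponential and its exponent both become polynomials in $z^{-1}$ over $\C[[t]]$. This is possible only if the exponent vanishes. By the Nullstellensatz, each $h(n)$ with $n>0$ is nilpotent on $v$. As there are finitely many orbits of $u$, the module is of Fock type.

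Now $Z_u=(E_u^-)^{-1}u\,(E_u^+)^{-1}$ lies in $\E(W)$, and by \eqref{heis} it commutes with all $h_{u'}(n)$, $n\ne0$. By \eqref{ode}, $z\partial_zZ_u=Z_u\nu$ with $\nu=h(0)-m+\la u,u\ra_0$. Thus $Z_u(z)=Z_u(1)z^\nu$. By (M2), $Z_u(1)Z_{\bar u}(1)$ and $Z_{\bar u}(1)Z_u(1)$ are nonzero scalars.
\end{proof}

Let $\h$ be the Heisenberg algebra with the bracket \eqref{heis}, where $\h_n$ has the basis $h_{k_p}(n),h_{d_p}(n)$ $(p\in J)$. It is nondegenerate. Indeed, $\la d_x,d_y\ra_n=0$, while the matrix $\la d_x,k_y\ra_n$ splits into $2\times2$ blocks, and the block with representatives $x,\theta x$ has determinant $1-g_0^n\neq0$.

For $\be\in S$, let $E_\be(z)$ be the vertex operator with the same commutators \eqref{heis} as $\be(z)$. For $u\in S\cap\Lambda$ we have $E_u=E_u^-E_u^+$, and therefore $\ct(E_u,E_\be)=f_{u\be}$ and $\ct(E_\be,E_u)=f_{\be u}$. By \eqref{rho}, $E_{k_x}=\no{E_{e_x}E_{e_{\theta x}}}$. Hence the series $\zeta_{xy}=\ct(E_{e_x},E_{e_y})^{-1}$ satisfy
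\begin{equation}\label{zeta}
\zeta_{gx,y}(z,w)=\zeta_{xy}(gz,w),\qquad \zeta_{xy}\,\zeta_{\theta x,y}=f^{-P}_{xy}.
\end{equation}
These conditions determine the family $\zeta_{xy}\in1+(w/z)\C[[w/z]]$. Indeed, the ratio of two solutions is invariant under $z\mapsto g_0z$, and so it equals $1$.

\begin{de}
A \emph{$Z$-module} is a $\Z^J$-graded space $\Omega$ equipped with the following data: fields $Z_x(z)\in\E(\Omega)$ $(x\in X)$, where $Z_{gx}(z)=Z_x(gz)$ and the degree of $Z_p(z)$ is the basis vector $p\in J$; and commuting invertible operators $T_p$ $(p\in J)$ of degree zero. Put
\[
\no{Z_{x_1}(z_1)\cdots Z_{x_n}(z_n)}=\prod_{i<j}\zeta_{x_ix_j}(z_i,z_j)^{-1}\,Z_{x_1}(z_1)\cdots Z_{x_n}(z_n).
\]
We require that
\begin{itemize}
\item[(Z1)] $\no{Z_x(z)Z_y(w)}=\no{Z_y(w)Z_x(z)}$, so that all these products are regular;
\item[(Z2)] $\no{Z_{x_1}(z)\cdots Z_{x_n}(z)}=0$ for every cycle;
\item[(Z3)] $\no{Z_x(z)Z_{\theta x}(z)}$ is a monomial field;
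\item[(Z4)] $T_pZ_{p'}(z)T_p^{-1}=z^{\delta_{p,p'}}Z_{p'}(z)$ for $p,p'\in J$.
\end{itemize}
\end{de}

It suffices to impose (Z2) for minimal cycles. We denote by $m_p$ the $p$-th degree operator.

\begin{thm}\label{thm:Z}
The category of $G$-equivariant $\phi$-coordinated quasi $V(\Gamma,\theta)$-modules is equivalent to the category of $Z$-modules.
\end{thm}

\begin{proof}
Consider fields $\be(z)=E_\be(z)\otimes Z_\be(z)$ $(\be\in S)$ on a space $\mathcal F\otimes\Omega$, where $Z_u$ is a monomial field for $u\in S\cap\Lambda$. Write $Z_x=Z_{e_x}$. We bring the vertex operators into normal order and cancel them. Then (M1) for two $e$'s becomes (Z1), (M4) becomes (Z2), and (M2), (M3) become
\begin{equation}\label{Zk}
Z_{\bar u}(z)=f_{u\bar u}(1,1)^{-1}Z_u(z)^{-1},\qquad Z_{k_x}(z)=\no{Z_x(z)Z_{\theta x}(z)} .
\end{equation}
The remaining cases of (M1) become
\begin{equation}\label{exch}
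Z_u(z)Z_\be(w)Z_u(z)^{-1}=M_{u\be}Z_\be(w),\qquad
M_{u\be}=\frac{f_{\be u}(w,z)}{f_{u\be}(z,w)}=\prod_g\Big(\frac{-z}{gw}\Big)^{\la gu,\be\ra}.
\end{equation}

By Lemma \ref{lem:heis}, every module $W$ is of this form. Define operators $T_p$ and $m_p$ by
\begin{equation}\label{Zd}
Z_{d_p}(z)=T_p^{-1}(-z)^{m_p}.
\end{equation}
By \eqref{exch} for two $d$'s, all $T_p$ and $m_p$ commute with each other. By \eqref{exch} for $(d_p,e_{p'})$, we have $[m_p,Z_{p'}(z)]=\delta_{p,p'}Z_{p'}(z)$ and (Z4). Thus $\Omega$, graded by the $m_p$, is a $Z$-module.

Conversely, let $\Omega$ be a $Z$-module. Define the fields $Z_u$ by \eqref{Zk}, \eqref{Zd} and equivariance. We must verify \eqref{exch}. It is clear for the pairs $(d_x,e_y)$ and $(d_x,d_y)$. By (Z1) the fields $e_x(z)$ commute, so $k_x(z)=e_x(z)e_{\theta x}(z)$ commutes with $e_y(w)$. This means that
\[
f_{k_xe_y}(z,w)Z_{k_x}(z)Z_y(w)=f_{e_yk_x}(w,z)Z_y(w)Z_{k_x}(z).
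\]
Both scalar factors are Laurent polynomials, as $P\ge0$. By (Z3), both operator products map $\Omega$ into $\Omega((z))((w))$. We may therefore divide by $f_{k_xe_y}$, which gives \eqref{exch} for $(k_x,e_y)$. The cases with $\be=k_y$ follow, because $M_{uk_y}=M_{ue_y}M_{ue_{\theta y}}$ by \eqref{rho}. The other cases follow by taking inverses.

Thus $\mathcal F\otimes\Omega$ is a module by Proposition \ref{prop:fields}. On it we have
\[
R_u(z,w)=\no{E_u(z)E_{\bar u}(w)}\otimes Z_u(z)Z_u(w)^{-1},
\]
so its operators $h_u(n)$, $n\ne0$, are the given ones on $\mathcal F$. Hence the two constructions are mutually inverse. A module homomorphism commutes with $\h$, so it is the tensor product of the identity of $\mathcal F$ with a morphism of $Z$-modules, and conversely.
\end{proof}

\section{Quantum affine algebras and unfolding}

In this section, we apply the results of Sections 2 and 3 to quantum affine algebras. Let $\g$ be a simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, root lattice $Q$, lacing number $r$ and dual Coxeter number $h^\vee$. Put $b_{ij}=r_ia_{ij}=(\al_i,\al_j)$, where $r_i=1$ for short roots and $r_i=r$ for long roots. Set $H=rh^\vee$. Fix $\epsilon_i\in\{0,1\}$ with $\epsilon_i-\epsilon_j\equiv b_{ij}\pmod 2$ for adjacent $i,j$. The \emph{Hernandez--Leclerc quiver} $\Gamma_\g$ has the vertices $(i,n)$ with $n\in\epsilon_i+2\Z$, and an arrow $(i,n)\to(j,m)$ whenever $n-m=b_{ij}\ne0$.

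\subsection{Quivers of words}

Let $\Delta$ be a simply-laced Dynkin diagram. A \emph{word} is a sequence of vertices of $\Delta$, indexed by $\Z$, in which each vertex occurs infinitely often in both directions. We picture the occurrences of $\iota$ as \emph{marks} in the \emph{row} $\iota$. They cut this row into \emph{intervals}. The \emph{quiver of the word} (cf. \cite{BFZ,FHOO}) has the intervals as vertices. There is an arrow from each interval to its left neighbor in the same row. For intervals in adjacent rows, there is an arrow $[n,n']\to[m,m']$ if $n<m<n'<m'$. Exchanging consecutive letters which are not adjacent in $\Delta$ does not change the quiver.

Suppose that an interval $B$ contains a mark of an adjacent row $\iota$. Then $B$ and the intervals of the row $\iota$ which meet $B$ form a cycle. We call it the \emph{face} $F(B,\iota)$.

\begin{lem}\label{lem:faces}
Every cycle contains all the vertices of some face. In particular, every minimal cycle is a face.
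\end{lem}

\begin{proof}
A cycle does not lie in a single row. Cut it into maximal runs, each lying in one row. Let $B$ be the last vertex of a run, and let $B_1\to\cdots\to B_s$ be the next run, in the row $\iota$. The right end of $B$ lies in $B_1$. If $B_s$ begins to the left of $B$, then $F(B,\iota)\subset\{B,B_1,\dots,B_s\}$. If this never happened, the left end of the last vertex would move to the right from each run to the next, which is impossible in a cycle.
\end{proof}

\begin{lem}\label{lem:braid}
Let $\iota,\kappa,\iota$ be consecutive letters of a word, with $\iota$ and $\kappa$ adjacent, and let $o$ be the interval between the two letters $\iota$. Then $o$ is mutable. Mutation at $o$ gives the quiver of the word with $\kappa,\iota,\kappa$ in this place, and $o$ becomes the interval between the two letters $\kappa$.
\end{lem}

\begin{proof}
Let $o^-,o^+$ be the left and right neighbors of $o$. Let $B^-,B^+$ be the intervals to the left and right of the letter $\kappa$. The arrows at $o$ are $o^+\to o\to o^-$ and $B^-\to o\to B^+$. Condition (i) of Definition \ref{de:mutable} is immediate.

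For (ii), we use Lemma \ref{lem:faces}. A face containing $o^+$ and $o^-$ contains $o$. There is an arrow $B^+\to B^-$. A face containing $o^+$ and $B^+$ is either $F(B^+,\iota)$, which contains $o$, or $F(o^+,\kappa)$. The latter exists only if $B^+$ ends inside $o^+$, and then there is an arrow $B^+\to o^+$. The pair $B^-,o^-$ is treated symmetrically.

After the move, the arrows at $o$ are reversed, an arrow $o^+\to o^-$ appears, and the arrow $B^+\to B^-$ disappears. The left ends of $o^+$ and $B^+$ exchange their order, so an arrow $o^+\to B^+$ is present exactly when $B^+\to o^+$ was absent before. The same holds for $B^-$ and $o^-$, and nothing else changes. This is the mutation at $o$.
\end{proof}

From now on, $\Delta$ is the unfolding of $\g$, and $w_0$ is the longest element of its Weyl group. The following is essentially known (cf. \cite{OS,FO,FHOO}).

\begin{lem}\label{lem:HL}
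The quiver $\Gamma_\g$ is the quiver of a periodic word in $\Delta$ whose period is a concatenation of two reduced words for $w_0$. Translation by this period is the map $\pi(i,n)=(i,n+2H)$. The faces are the sets
\begin{equation}\label{wheel}
\{(j,m)\}\cup\{(i,m+b_{ij}+2lr_i)\mid 0\le l\le -a_{ij}\}\qquad(a_{ij}<0).
\end{equation}
\end{lem}

\begin{proof}
Regard $(i,n)$ as the interval $[n-r_i,n+r_i]$ in the row $(i,n\bmod 2r_i)$. Call the rows of $(i,n)$ and $(j,m)$ adjacent if $a_{ij}<0$ and $n-m\equiv b_{ij}$ modulo $2\min(r_i,r_j)$. There are $r_i$ rows over $i$, and the graph of rows is $\Delta$. Adjacent rows have no common marks. Two intervals in adjacent rows overlap without inclusion exactly when their centers differ by $\max(r_i,r_j)=-b_{ij}$. Thus $\Gamma_\g$ is the quiver of the word obtained by reading the marks from left to right, and the faces are as stated.

Translation by $2H$ preserves each row. A half-open window of length $2H$ contains $|I|H$ marks, and in each type this number is twice the length of $w_0$. It therefore suffices to show that the marks in a half-open window of length $H$ form a reduced word.

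Put $\vartheta=\pi/H$. There are positive numbers $\omega_i$ with
\begin{equation}\label{PF}
2\cos(r_i\vartheta)\,\omega_i=\sum_{j:\,a_{ij}<0}m_{ij}\omega_j,
\end{equation}
where $m_{ij}=\sin(r\vartheta)/\sin\vartheta$ if $r_j>r_i$, and $m_{ij}=1$ otherwise. For simply-laced $\g$ this is the Perron--Frobenius vector. In the other cases we take the following values.
\begin{itemize}
\item $B_n$, with $\al_n$ short: $\omega_i=\sin(2i\vartheta)$.
\item $C_n$, with $\al_n$ long: $\omega_i=\sin(i\vartheta)$ for $i<n$, and $\omega_n=1/2$.
\item $F_4$, with $\al_1,\al_2$ long: $\big(1,\ u,\ u^2-1,\ (u^2-1)/(2\cos\vartheta)\big)$, where $u=2\cos2\vartheta$ satisfies $u^3=3u+1$.
\item $G_2$, with $\al_1$ long: $(1,\sqrt2)$.
\end{itemize}
Give the interval $(i,n)$ the value $\omega_ie^{\sqrt{-1}\,n\vartheta}$. By \eqref{PF}, the sum of the values of the two intervals ending at a mark equals the sum of the values of the intervals of adjacent rows which contain this mark.

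Let $\iota_1,\iota_2,\dots$ be the letters in the window, and put $w_l=s_{\iota_1}\cdots s_{\iota_l}$ for $l\ge1$. Let $\varphi$ be the linear function on the weight lattice of $\Delta$ which sends the fundamental weight $\varpi_\iota$ to the value of the interval of the row $\iota$ entering the window from the left. We have $s_\iota\varpi_\iota+\varpi_\iota=\sum_\kappa\varpi_\kappa$, summed over the neighbors of $\iota$. By induction, $\varphi(w_l\varpi_\iota)$ is the value of the interval reached in the row $\iota$ after $l$ letters.

Let the $l$-th mark lie at the position $n$, in a row over $i$. The root $\be_l=s_{\iota_1}\cdots s_{\iota_{l-1}}(\varpi_{\iota_l}-s_{\iota_l}\varpi_{\iota_l})$ then satisfies
\[
\varphi(\be_l)=-2\sqrt{-1}\,\sin(r_i\vartheta)\,\omega_i\,e^{\sqrt{-1}\,n\vartheta}.
\]
The arguments of these numbers differ by less than a half turn. Hence no two of the roots $\be_l$ are opposite, and the word is reduced.
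\end{proof}

\subsection{Restricted modules}

Let $q,c\in\C^\times$, neither being a root of unity. Put $q_i=q^{r_i}$ and $B_{ij}(n)=(q^{nb_{ij}}-q^{-nb_{ij}})/n$. We use the Drinfeld presentation \cite{Dr,Be} of $U_q(\widehat\g)$ at level $c$, with the usual generators $h_{i,n}$ multiplied by $(q_i-q_i^{-1})c^{n/2}$. Thus the algebra is generated by $K_i^{\pm1}$, $h_{i,n}$ $(n\ne0)$ and the coefficients of $x_i^\pm(z)=\sum_nx_{i,n}^\pm z^{-n}$. The $K_i$ commute with each other and with the $h_{j,n}$, and $K_ix_j^\pm(z)K_i^{-1}=q^{\pm b_{ij}}x_j^\pm(z)$. Set
\begin{equation}\label{psi}
\psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\sum_{n>0}h_{i,\pm n}z^{\mp n}\Big).
\end{equation}
The other relations are
\begin{itemize}
\item[(Q1)] $[h_{i,n},h_{j,m}]=\delta_{n+m,0}B_{ij}(n)(c^n-c^{-n})$;
\item[(Q2)] $[h_{i,n},x_j^\pm(w)]=\pm B_{ij}(n)c^{(n\mp|n|)/2}w^nx_j^\pm(w)$;
\item[(Q3)] $(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z)$;
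\item[(Q4)] $(q_i-q_i^{-1})[x_i^+(z),x_j^-(w)]=\delta_{i,j}\big(\delta(cw/z)\psi_i^+(z)-\delta(cz/w)\psi_i^-(w)\big)$;
\item[(Q5)] for $i\ne j$ and $m=-a_{ij}$,
\[
\Sym_{z_0,\dots,z_m}\sum_{n=0}^{m+1}(-1)^n\genfrac{[}{]}{0pt}{}{m+1}{n}_{q_i}x_i^\pm(z_0)\cdots x_i^\pm(z_{n-1})x_j^\pm(w)x_i^\pm(z_n)\cdots x_i^\pm(z_m)=0 .
\]
\end{itemize}
In additive language, the level $k$ corresponds to $c=q^{rk}$. Hence the critical level is $c=q^{-H}$.

A module is \emph{restricted} if each vector is killed by $x^\pm_{i,n}$ and $h_{i,n}$ for all large $n$. For $\lambda\in(\C^\times)^I$, let $\mathcal R_\lambda(\g,q,c)$ be the category of restricted modules $M=\bigoplus_{\be\in Q}M_\be$ of level $c$ in which $K_i$ acts on $M_\be$ as $\lambda_iq^{(\al_i,\be)}$. It contains the Verma module of highest weight $\lambda$. Every restricted weight module is a direct sum of objects of such categories.

The vertex algebra also sees spectral flows and shifts of the Cartan currents. We take these into account as follows. Put $J=I\times\{\pm\}$, and write $x_p(z)=x_i^\pm(z)$ for $p=(i,\pm)$.

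\begin{de}
An \emph{extended module} of level $c$ is a $\Z^J$-graded space $M$ with fields $x_p(z)\in\E(M)$ of degree $p$, and with operators $h_{i,n}$ and $T_p$ of degree zero, such that:
\begin{itemize}
\item[(1)] relations (Q1)--(Q5) hold, where $K_i^{\pm1}$ in \eqref{psi} is replaced by some monomial field $K_i^\pm(z)$ commuting with all $h_{j,n}$;
\item[(2)] $M$ is of Fock type for the $h_{i,n}$;
\item[(3)] the $T_p$ are invertible, commute with each other and with the $h_{i,n}$, and satisfy $T_px_{p'}(z)T_p^{-1}=z^{\delta_{p,p'}}x_{p'}(z)$.
\end{itemize}
\end{de}

As $c^2\neq1$, the fields $K_i^\pm(z)$ are determined by (Q4).

\begin{lem}\label{lem:ext}
The category $\mathcal R_\lambda(\g,q,c)$ is equivalent to a full subcategory of the category of extended modules, closed under submodules and quotients.
\end{lem}

\begin{proof}
Let $M$ be an object of $\mathcal R_\lambda$ and let $v\in M$. By (Q4), $\psi_i^+(z)v$ is a polynomial in $z^{-1}$. The Nullstellensatz argument in Lemma \ref{lem:heis} then shows that $M$ is of Fock type. Set
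\[
\widetilde M=\bigoplus_{\tau\in\Z^J}T^\tau\otimes M\otimes\C[y_i^{\pm1}\mid i\in I].
\]
On the summand $\tau$, let the currents act by $z^{-\tau_{i,+}}x_i^+(z)$ and $z^{-\tau_{i,-}}y_ix_i^-(z)$. Give $T^\tau\otimes M_\be\otimes y^m$ the degree $(\be+m,m)$. Then $\widetilde M$ is an extended module with
\[
K_i^\pm(z)=z^{-\tau_{i,+}-\tau_{i,-}}\,c^{\tau_{i,\mp}}\,y_iK_i^{\pm1}.
\]
The grading determines $\be$, and hence $K_i$. The fields $K_i^\pm(z)$ then determine $\tau_{i,+}+\tau_{i,-}$ and $c^{\tau_{i,+}-\tau_{i,-}}$. As $c$ is not a root of unity, they determine the decomposition by $\tau$, and also the operators $y_i$. Consequently, every submodule of $\widetilde M$, and every morphism between two such modules, is induced from its part with $\tau=0$ and $m=0$.
\end{proof}

Now let $G=\la q^2,c^2\ra\subset\C^\times$ and
\[
X^+=\{(i,+,a)\mid a\in q^{\epsilon_i}G\},\qquad X^-=\{(i,-,a)\mid a\in cq^{\epsilon_i}G\}.
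\]
Let $\Gamma$ have an arrow $(i,\pm,a)\to(j,\pm,a')$ whenever $b_{ij}\ne0$ and $a=q^{b_{ij}}a'$. It is a disjoint union of copies of $\Gamma_\g$. Put $\theta(i,\pm,a)=(i,\mp,a/c)$, and let $G$ act by multiplication on $a$. The assumptions of Section 3 hold, with $X/G=I\times\{\pm\}$ and $g_0=c^{-2}$.

\begin{de}
We set $V(\g,q,c)=V(\Gamma,\theta)$ for this glide quiver.
\end{de}

\begin{thm}\label{thm:modules}
The category of $G$-equivariant $\phi$-coordinated quasi $V(\g,q,c)$-modules is equivalent to the category of extended modules of level $c$. In particular, it contains each $\mathcal R_\lambda(\g,q,c)$ as a full subcategory closed under submodules and quotients, and $V(\g,q,c)\ne0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:Z} and Lemma \ref{lem:ext}, it suffices to identify extended modules with $Z$-modules. We first rewrite (Q3)--(Q5). For $x=(p,a)\in X$, put $v_x(z)=x_p(az)$. Define
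\[
s(x,y)=\begin{cases}\delta_{x,y}-A(x,y)&\text{if }x,y\in X^+,\\ \delta_{x,y}-A(y,x)&\text{if }x,y\in X^-,\\ -\delta_{\theta x,y}-\delta_{x,\theta y}&\text{otherwise,}\end{cases}
\]
and
\[
F_{x_1\dots x_n}=\prod_{i<j}f^s_{x_ix_j}(z_i,z_j)^{-1}\,v_{x_1}(z_1)\cdots v_{x_n}(z_n).
\]
Let $l_{pp'}=1$ if $p,p'$ have equal signs and adjacent nodes. Let $l_{pp'}=2$ if they have opposite signs and the same node, and $l_{pp'}=0$ otherwise. Consider the relations
\begin{equation}\label{U1}
F_{xy}(z,w)=\Big(-\frac{a'w}{az}\Big)^{l_{pp'}}F_{yx}(w,z)\qquad\text{for }x=(p,a),\ y=(p',a').
\end{equation}
They are equivalent to the following together: (Q3); (Q5) for $a_{ij}=0$; (Q4) for $i\ne j$; and the consequence $(z-cw)(cz-w)[x_i^+(z),x_i^-(w)]=0$ of (Q4). Here we use that for $i=j$ the left side of (Q3) is regular and antisymmetric, hence divisible by $z-w$.

Assume \eqref{U1}. Then all $F_{x_1\dots x_n}$ are regular. By partial fractions, (Q4) for $i=j$ is equivalent to
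\begin{equation}\label{U2}
F_{x,\theta x}(z,z)=C_i^\pm\,\psi_i^\pm(az)\qquad\text{for }x=(i,\pm,a),
\end{equation}
with certain nonzero constants $C_i^\pm$.

Let $m=-a_{ij}>0$ and $\xi=q_i^{\mp1}$. Up to a nonzero monomial, the left side of (Q5) is the regular series $F$ of these $m+2$ currents multiplied by
\[
\Sym_{z_0,\dots,z_m}\sum_{n=0}^{m+1}\genfrac{[}{]}{0pt}{}{m+1}{n}_{\xi}\
\prod_{l<n}\frac1{\xi^{-m}z_l-w}\ \prod_{l\ge n}\frac1{\xi^{-m}w-z_l}\ \prod_{l<l'}\frac{z_l-z_{l'}}{\xi^2z_l-z_{l'}} .
\]
Here each denominator is expanded in nonnegative powers of its second term. By the identity proved in \cite{E} for $m\le2$ and in \cite{DJ} for all $m$, this distribution is a power of $\xi$ times
\[
\Sym_{z_0,\dots,z_m}\delta(w,\xi^{-m}z_0)\,\delta(z_0,\xi^2z_1)\cdots\delta(z_{m-1},\xi^2z_m),
\]
where $\delta(z,w)=\sum_{n\in\Z}z^nw^{-n-1}$. The summands are supported on distinct lines. So (Q5) holds if and only if $F$ vanishes at $z_l=\xi^{m-2l}w$, $0\le l\le m$. By \eqref{wheel} and Lemma \ref{lem:faces}, these conditions amount to
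\begin{equation}\label{U3}
F_{x_1\dots x_n}(z,\dots,z)=0\qquad\text{for every cycle of }\Gamma .
\end{equation}

We now remove the Heisenberg algebra (Q1). It is nondegenerate, because $c$ is not a root of unity and the determinant of the quantum Cartan matrix vanishes in $\C^\times$ only at roots of unity (the Taylor coefficients of its inverse are periodic; see \cite{FO}). Conditions (Q1), (Q2) and (2) thus mean that $M=\mathcal F'\otimes\Omega$ and $v_x(z)=E'_x(z)\otimes Z'_x(z)$. Here $\mathcal F'$ is the Fock space, and $E'_x$ is the vertex operator prescribed by (Q2).

Comparing commutators, we see that $\no{E'_x(z)E'_{\theta x}(z)}$ is the exponential factor of $\psi_i^\pm(az)$ for $x=(i,\pm,a)$. By (Q2), its contraction with $E'_y(w)$ is $f^{s'}_{xy}$, where $s'(x,y)=0$ for $x\in X^-$, and
\[
s'(x,y)=A(y,x)-A(x,y)+A(\theta x,y)-A(y,\theta x)\qquad\text{for }x\in X^+ .
\]
For each of the four choices of the halves containing $x$ and $y$, one checks that
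\[
s'(x,y)-s(x,y)-s(\theta x,y)=A(y,x)+A(\theta x,y)+\delta_{\theta y,x}+\delta_{\theta^2x,y}=P(x,y).
\]
Hence the series $f^s_{xy}/\ct(E'_x,E'_y)$ satisfy \eqref{zeta}, and so they equal $\zeta_{xy}$. It follows that
\[
F_{x_1\dots x_n}=\no{E'_{x_1}\cdots E'_{x_n}}\otimes\no{Z'_{x_1}\cdots Z'_{x_n}} .
\]
Thus \eqref{U3} is (Z2) for the fields $Z'_x$, and the existence of monomial fields $K_i^\pm(z)$ satisfying \eqref{U2} is (Z3). Relation \eqref{U1} is (Z1) with an additional monomial factor.

To remove this factor, order $J$. Put $\sigma_{pp'}=-1$ for $p<p'$, and $\sigma_{pp'}=1$ otherwise. Set
\[
Z_x(z)=Z'_x(z)\prod_{p'\in J}(\sigma_{pp'}az)^{l_{pp'}m_{p'}}\qquad\text{for }x=(p,a).
\]
As $l_{pp'}=l_{p'p}$ and $l_{pp}=0$, relation \eqref{U1} becomes (Z1), while (Z2) and (Z3) are unaffected. Finally, let $(p,a_p)$ be the chosen orbit representatives. Then condition (3) says that the operators $T_pa_p^{-m_p}$ act on $\Omega$, commute, and satisfy (Z4). All these steps are reversible and functorial.
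\end{proof}

\subsection{The unfolding theorem}

We call a pair $(q,c)$ \emph{generic} if $q^mc^n\neq1$ for all integers $(m,n)\ne(0,0)$. We can now prove the main result of this paper.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra, and let $\g'$ be the simply-laced Lie algebra whose diagram is the unfolding $\Delta$ of $\g$. Let $H'$ be the Coxeter number of $\g'$, and let $q,q'\in\C^\times$, neither being a root of unity. Assume that either
\begin{itemize}
\item[(a)] the pairs $(q,c)$ and $(q',c')$ are generic, or
\item[(b)] $c=q^{mH}$ and $c'=(q')^{mH'}$ for some nonzero integer $m$.
\end{itemize}
Then there is an isomorphism of vertex algebras
\[
V(\g,q,c)\ \cong\ V(\g',q',c').
\]
It carries the automorphisms $q^{2H}$ and $c^2$ to $(q')^{2H'}$ and $(c')^2$, respectively.
\end{thm}

\begin{proof}
Let $\mathbf w$ be a concatenation of two reduced words for $w_0$. Let $\Gamma_{\mathbf w}$ be the quiver of the periodic word $\cdots\mathbf w\mathbf w\mathbf w\cdots$, and let $\pi$ be the translation by one period. In case (a), let $\widetilde\Gamma_{\mathbf w}=\Gamma_{\mathbf w}\times\Z$, with $\theta(x,l)=(x,l+1)$. In case (b), let $\widetilde\Gamma_{\mathbf w}$ be the quotient of this quiver by the automorphism $\theta^2\pi^m$. In both cases we get a glide quiver which is a disjoint union of copies of $\Gamma_{\mathbf w}$. The group generated by $\pi$ and $\theta^2$ acts freely on its vertices.

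By Lemma \ref{lem:HL}, $\Gamma_\g=\Gamma_{\mathbf w}$ for some $\mathbf w$. The map
\[
\big((i,n),l\big)\mapsto\big(i,(-1)^l,q^nc^{-l}\big)
\]
identifies $(\widetilde\Gamma_{\mathbf w},\theta)$ with the glide quiver defining $V(\g,q,c)$. Under this map $\pi$ becomes $q^{2H}$, and $\theta^2$ becomes $c^{-2}$. In the same way, $V(\g',q',c')=V(\widetilde\Gamma_{\mathbf w'},\theta)$ for another such word $\mathbf w'$ in the same diagram $\Delta$.

By the theorem of Matsumoto and Tits, $\mathbf w'$ is obtained from $\mathbf w$ by finitely many commutation moves and braid moves, each performed inside one of the two reduced words. A commutation move does not change the quiver. We may therefore assume that $\mathbf w$ and $\mathbf w'$ differ by one braid move $\iota\kappa\iota\mapsto\kappa\iota\kappa$.

Let $O$ consist of the corresponding intervals $o$, in all periods and in all copies of $\Gamma_{\mathbf w}$. This set is stable under $\theta$ and $\pi$. The star of $o$ consists of three consecutive intervals of the row $\iota$ and two consecutive intervals of the row $\kappa$. Every letter occurs in every reduced word for $w_0$, so $\mathbf w$ contains at least three letters $\iota$ and at least two letters $\kappa$. Hence the stars of the elements of $O$ are pairwise disjoint.

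By Lemma \ref{lem:braid}, the mutation of $\widetilde\Gamma_{\mathbf w}$ at $O$ is $\widetilde\Gamma_{\mathbf w'}$, and the elements of $O$ are mutable in both quivers. Theorem \ref{thm:mutation} now provides an isomorphism commuting with $\pi$ and $\theta^2$.
\end{proof}

Denote by $V_\Delta$ the vertex algebra in case (a). Combining Theorems \ref{thm:modules} and \ref{thm:main}, we obtain:

\begin{coro}
For every simple Lie algebra $\g$ with unfolding $\Delta$ and every generic pair $(q,c)$, the group $G=\la q^2,c^2\ra\cong\Z^2$ acts on $V_\Delta$ with the following property. The category of $G$-equivariant $\phi$-coordinated quasi $V_\Delta$-modules is equivalent to the category of extended $U_q(\widehat\g)$-modules of level $c$. It contains each $\mathcal R_\lambda(\g,q,c)$ as a full subcategory closed under submodules and quotients. The groups of automorphisms obtained from $\g$ and from $\g'$ have a common subgroup of finite index.
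\end{coro}

\begin{rem}
For $\g=B_2$ and $\Delta=A_3$, the period of Lemma \ref{lem:HL} is $321232\cdot123212$. One braid move in each half turns it into $312132\cdot132312$. Up to commutation moves this is $(132)^4$, the period for $A_3$. Thus the isomorphism between the vertex algebras of $U_q(B_2^{(1)})$ and $U_q(A_3^{(1)})$ is a composite of two maps of the kind constructed in Theorem \ref{thm:mutation}.
\end{rem}

\end{document}
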